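\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Forms}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\eps}{\varepsilon}

\title{Obstacles to Perfect Completeness for Dictatorship Tests\\ and Rich 2-to-1 Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dictatorship tests with perfect completeness are expected to give optimal hardness for satisfiable constraint satisfaction problems. The general route from tests to hardness assumes the Rich 2-to-1 Conjecture, which is still open after the recent proofs of the Unique Games and 2-to-1 Conjectures.

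We show that a natural extension of those proofs cannot work. Compose a linear encoding with any nonlinear gadget and the long code, and identify queries only when the gadget's linear structure forces equal answers. Whatever the gadget and the outer PCP, every $k$-query dictatorship test with perfect completeness and uniform marginals on $q$ symbols can then be passed with probability $1-O(k/q)$. Rich 2-to-1 games built this way, with $2n$ left labels, always have value $1-O(1/n)$.

If the long code is replaced by arbitrary tables, soundness $\delta$ requires a gadget with at least $\min\{n^{\Omega(1/\delta)},e^{n^{1/6}}\}$ output bits. The same bound holds for the locality of every local reduction from gap 3SAT. We neither prove nor refute the conjecture.
\end{abstract}

\section{Introduction}

An instance of Max-$P$-CSP, for a predicate $P\subseteq\Sigma^k$, is a list of $k$-tuples of variables. The goal is an assignment that puts as many tuples as possible in $P$. Deciding whether all of them can be satisfied is either in $\mathbf{P}$ or $\mathbf{NP}$-complete \cite{Sch78,Bul17,Zhu20}. Approximation on almost satisfiable instances is now understood as well. Raghavendra \cite{Rag08} turned dictatorship tests into reductions from Unique Games, and a proof of the Unique Games Conjecture appeared this year \cite{UG26}.

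Satisfiable instances behave differently. Bhangale and Khot \cite{BK21} showed that the threshold for satisfiable equations over a finite group $G$ is $1/|[G,G]|$. Bhangale and Zhang \cite{BZ26} found the threshold for constraints $xyz\in S$, under a condition on the subgroup generated by $S^{-1}S$. Both reductions depend on the group structure. For many other predicates a dictatorship test with perfect completeness is known \cite{BKMV}, but no matching reduction. Braverman, Khot and Minzer \cite{BKM21} proposed the following problem to supply one.

\begin{definition}[Rich 2-to-1 game]
A 2-to-1 game is a weighted bipartite graph with left labels $[2n]$, right labels $[n]$, and a 2-to-1 map $\pi:[2n]\to[n]$ on each edge. An edge is satisfied if $\pi$ sends its left label to its right label. The game is \emph{rich} if, at every left vertex, a random incident edge induces a uniformly random partition of $[2n]$ into pairs.
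\end{definition}

The Rich 2-to-1 Conjecture with perfect completeness says that for every $\delta>0$ there is an $n$ for which it is $\mathbf{NP}$-hard to distinguish value $1$ from value at most $\delta$. It converts a broad class of dictatorship tests into hardness for satisfiable instances \cite{BKLM21}. The statement is known if richness is dropped \cite{TwoOne26}, and also if completeness $1-\eps$ is allowed \cite{BKM21,UG26}.

There is a natural plan for getting both properties. In \cite{UG26} a vertex is an affine map $\ell$ from witnesses to a vector space $V$. Its label is $C(\ell(w))$, for a nonlinear \emph{gadget} $C$. An edge perturbs $\ell$ in a direction that rarely changes the label. The long code then asks for $T(C(\ell(w)))$, where $T$ is a random table, and completeness is lost when the perturbation changes this answer. So one could keep only the perturbations that never change the answer, and search for a gadget for which a random table has many of them. We show that this plan fails for every gadget.

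\begin{definition}[Queries]\label{def:query}
A \emph{gadget} is a surjection $C:V\to[M]$, where $V=\F_2^d$ and $M\geq2$. The elements of $[M]$ are \emph{cells}. Let $\X$ be the set of non-constant functions $z\mapsto\pm(-1)^{\langle\lambda,z\rangle}$ on $V$, called \emph{characters}. Let $\Forms$ be a finite set of \emph{forms}, with an involution $\phi\mapsto-\phi$ that has no fixed point.

A \emph{frame} is an injection $L:\X\to\Forms$ with $L(-\chi)=-L(\chi)$. A \emph{table} is a map $T:[M]\to\Sigma$, and a \emph{query} is a pair $(L,T)$. A character is \emph{live} for $T$ if it has nonzero correlation with $\one[T\circ C=c]$ for some $c\in\Sigma$.
\end{definition}

In a reduction, the forms are $\pm1$-valued functions of the witness $w$, the frame is $L(\chi)=\chi\circ\ell$, and the honest answer is $T(C(\ell(w)))$. We assume nothing about the forms, so the outer PCP is arbitrary. Injectivity says that $\ell$ is non-degenerate.

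\begin{definition}[Folding]\label{def:fold}
Let $\tau$ be a bijection between the alphabets of $T$ and $T'$. The queries $(L,T)$ and $(L',T')$ are \emph{equivalent via} $\tau$ if there are an affine bijection $\gamma$ of $V$ and a permutation $\sigma$ of $[M]$ with
\[
C\circ\gamma=\sigma\circ C,\qquad T'\circ\sigma=\tau\circ T,\qquad
L'(\chi)=L(\chi\circ\gamma)\ \text{ for all $\chi$ live for $T'$}.
\]
An assignment $A$ of answers to queries is \emph{folded} if $A(L',T')=\tau(A(L,T))$ in every such case.
\end{definition}

This allows folding over all affine symmetries of the gadget and over renamings of the answers. It also allows any change of $\ell$ in directions under which $T\circ C$ is invariant. A reduction enforces folding by using one variable for equivalent queries.

\paragraph{An example.}
Let $C$ be a complete decision tree that reads a different coordinate at each node, and let $T$ be uniform over $q$ symbols. The coordinate at a bottom node becomes irrelevant whenever its two leaves get the same symbol. In a large tree, a typical query is therefore shared by many frames, as the plan requires.

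A cheating prover can still do well. It fixes an order on the forms and a preferred sign for each. It finds the first form that is read at a bottom node and is still relevant, and answers with the symbol of the leaf on the preferred side. For a given frame, this is the same leaf for a $1-1/q$ fraction of the tables. Our main theorem says that every gadget has such a strategy.

\begin{theorem}\label{thm:main}
For every gadget there are a folded assignment $A$ and, for each frame $L$, a cell $a(L)$ with the following property. If the entries of $T$ are drawn independently from a distribution whose atoms all have mass at most $p$, then
\[
\Pr_T\big[A(L,T)\neq T(a(L))\big]\leq 32p .
\]
\end{theorem}

So every long code in the instance is close to a dictator, whether or not the input has a witness.

Let $\mu$ be a distribution supported on $P$. The \emph{composed verifier} draws a frame $L$ from any distribution. It draws $(T_1(a),\dots,T_k(a))\sim\mu$ independently for each cell $a$, and accepts if $(A(L,T_1),\dots,A(L,T_k))\in P$. The \emph{rich verifier} draws a query $(L,T)$ with alphabet $[2n]$ and an independent uniform 2-to-1 map $\pi$. It accepts if $\pi(A(L,T))=A(L,\pi\circ T)$.

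\begin{corollary}\label{cor:tests}
If all atoms of the marginals of $\mu$ have mass at most $p$, some folded assignment passes the composed verifier with probability at least $1-32kp$. If $T$ is uniform and independent of $L$, some folded assignment passes the rich verifier with probability at least $1-48/n$.
\end{corollary}

One could try to escape by correlating the entries of the table. This can succeed only for very large gadgets.

\begin{theorem}\label{thm:arbitrary}
Let $n$ be sufficiently large and let $\log_2M\leq e^{n^{1/6}}$. For every distribution on queries, some folded assignment passes the rich verifier with probability at least
\[
\frac{1}{2+8\log_n(4\log_2M)} .
\]
\end{theorem}

This theorem also applies to reductions that are not described by a gadget. Call a reduction from 3SAT \emph{$K$-local} if each output vertex $u$ comes with a label-valued function $f_u$ of at most $K$ variables, and each edge $(u,v,\pi)$ comes with at most $K$ clauses that imply $\pi(f_u)=f_v$. The functions and the way they are shared between edges are unrestricted.

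\begin{corollary}\label{cor:local}
Let $\eps>0$ and let $\delta>0$ be sufficiently small. Suppose a $K$-local reduction maps every 3SAT formula of value at most $7/8+\eps$ to a rich 2-to-1 game with $2n$ left labels and value at most $\delta$. Then
\[
K\geq\min\Big\{\tfrac14\,n^{1/(8\delta)-1/4},\ e^{n^{1/6}}\Big\}.
\]
\end{corollary}

\begin{remark}
These results fall short of settling the conjecture. Theorem~\ref{thm:main} has no size restriction, but it assumes one gadget and affine symmetries. It is uninformative for small alphabets, and it does not cover verifiers that use slack in $P$ to tolerate a changed answer. Corollary~\ref{cor:local} allows arbitrary identifications, including the nonlinear ones of \cite{TwoOne26}, but it leaves room for a large enough constant $K$.
\end{remark}

\subsection{Related Work}

H{\aa}stad \cite{Has01} proved that satisfiable 3SAT is hard to approximate beyond $7/8$, which is the source problem in Corollary~\ref{cor:local}. Hardness of 2-to-1 games with imperfect completeness was established through the Grassmann graph \cite{DKKMS18,KMS18}. Fei, Minzer and Wang \cite{FMW26} obtained perfect completeness for 4-to-1 games, and \cite{TwoOne26} obtained it for 2-to-1 games. The subexponential algorithm of Arora, Barak and Steurer \cite{ABS10} limits how efficient a re\-duc\-tion to unique games can be. Our results are of a different kind. They are unconditional, and they show that certain reductions are unsound. We are not aware of an earlier result of this kind for rich games.

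Several ideas below are borrowed. Letting the first available form dictate the answer resembles the ``zoom-in'' strategies for the Grassmann test \cite{DKKMS18}. Fixing Fourier characters one at a time is the usual way to build parity decision trees \cite{TWXZ13}. Stopping at a shared random threshold is a form of correlated sampling \cite{KT02,Hol09}.

\subsection{Techniques}

Each character has a vector of Fourier coefficients, with one entry per cell. A table adds up the entries of cells that get the same symbol, and the character is live unless all these sums vanish. For the linear tables of the Grassmann test, a given character vanishes with constant probability when one output bit is dropped. For random tables and random pairings, vanishing requires a rare cancellation.

The prover uses live characters to narrow a set of candidate cells, at least halving it in each round. Equivalent queries have the same live forms, so this is folded. The difficulty is that the number of rounds is unbounded, and each round may fail.

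For Theorem~\ref{thm:main}, the prover starts with the character whose vector has the smallest support, of size $s$, say. Only $\log_2s$ more rounds are needed. Every vector used has at least $s$ nonzero entries, so it vanishes with probability $O(1/\sqrt s)$. The two effects offset each other, and the size of the gadget drops out.

For Theorem~\ref{thm:arbitrary}, the only randomness is the pairing. A vector that a pairing is likely to destroy has small support, and then it points to a short list of answers. The prover stops and guesses from this list, with a probability that decays geometrically in the length of the list. This lets us charge the risk of each round to the probability of stopping in it.

\subsection{Organization}
Section~\ref{sec:prelim} has the Fourier-analytic and probabilistic facts. Section~\ref{sec:indep} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:tests}. Section~\ref{sec:arb} proves Theorem~\ref{thm:arbitrary} and Corollary~\ref{cor:local}.

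\section{Preliminaries}\label{sec:prelim}

\subsection{Fourier analysis}

Fix a gadget $C$. For $\chi\in\X$ and $a\in[M]$, and with $z$ uniform in $V$, put
\[
x_\chi(a)=\E\big[\chi(z)\,\one[C(z)=a]\big],\qquad m_\chi(a)=\E\big[\chi(z)\mid C(z)=a\big].
\]
For a map $T$ and a vector $x$ indexed by its domain, write $(T_*x)(c)=\sum_{a:\,T(a)=c}x(a)$. Then $\chi$ is live for $T$ exactly when $T_*x_\chi\neq0$. We say that $\chi$ \emph{splits} $Z\subseteq[M]$ if $m_\chi$ is not constant on $Z$.

\begin{claim}\label{cl:basic}
\begin{enumerate}
\item If $x_\chi\neq0$, then it has at least two nonzero entries.
\item A character that is live for $\pi\circ T$ is live for $T$.
\item If no character that is live for $T$ splits $Z$, then $T$ is constant on $Z$.
\end{enumerate}
\end{claim}
\begin{proof}
The entries of $x_\chi$ sum to $\E[\chi]=0$, which gives (1). Item (2) follows from $(\pi\circ T)_*=\pi_*T_*$. For (3), expand
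\[
\one[T\circ C=c]=\Pr[T\circ C=c]+\sum_\chi(T_*x_\chi)(c)\,\chi ,
\]
where the sum has one character from each live pair $\pm\chi$. Averaging over $C^{-1}(a)$ expresses $\one[T(a)=c]$ as a constant plus a linear combination of the numbers $m_\chi(a)$. These numbers do not depend on the choice of $a\in Z$.
\end{proof}

\subsection{Folding}

Composing and inverting the maps in Definition~\ref{def:fold} gives an equivalence relation on queries, by the first part of the next claim.

\begin{claim}\label{cl:equiv}
Let $(L,T)$ and $(L',T')$ be equivalent via $\tau$, with $\gamma,\sigma$ as in Definition~\ref{def:fold}. Then for all $\chi,a,c$,
\[
x_{\chi\circ\gamma}(a)=x_\chi(\sigma a),\qquad m_{\chi\circ\gamma}(a)=m_\chi(\sigma a),\qquad
(T_*x_{\chi\circ\gamma})(c)=(T'_*x_\chi)(\tau c).
\]
In particular, $\chi\mapsto\chi\circ\gamma$ is a bijection from the live characters of $T'$ to those of $T$, and it preserves their forms. If $(L',T')=(L,T)$, then $\tau$ fixes every symbol in the image of $T$.
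\end{claim}
\begin{proof}
The identities follow from the change of variable $z\mapsto\gamma z$. Suppose the two queries are equal. Injectivity of $L$ gives $\chi\circ\gamma=\chi$ for every live $\chi$. By the expansion in the previous proof, $T\circ C=T\circ C\circ\gamma$. The right side equals $\tau\circ T\circ C$.
\end{proof}

Fix a set $\Forms^+$ containing one form from each pair $\pm\phi$, and fix a total order on $\Forms^+$. For a frame $L$, let $\X_L=L^{-1}(\Forms^+)$, with the inherited \emph{form order}.

If $\chi$ splits $Z$, let $Z[\chi]$ be the smallest nonempty level set of $m_\chi$ within $Z$. Ties go to the larger value of $m_\chi$. Then $|Z[\chi]|\leq|Z|/2$.

Our strategies use only the live characters in $\X_L$, their forms, and the vectors $x_\chi$, $m_\chi$ and $T_*x_\chi$. They never use the names of cells or symbols. By Claim~\ref{cl:equiv}, the runs on two equivalent queries correspond step by step under $\gamma$, $\sigma$ and $\tau$.

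\subsection{Important claims}

We use the Littlewood--Offord bound of Erd\H{o}s \cite{Erd45}. If $t$ nonzero reals are each included in a sum independently with probability $1/2$, the sum takes any given value with probability at most $\binom{t}{\lfloor t/2\rfloor}2^{-t}\leq(t+1)^{-1/2}$.

\begin{lemma}\label{lem:table}
Let the entries of $T$ be independent and identically distributed, with atoms of mass at most $p\leq1/3$. Let $x\in\R^M$ have $s\geq1$ nonzero entries. Then $\Pr[T_*x=0]$ is at most $p$ and at most $2/\sqrt s$. If $s\geq3$, it is also at most $13p^2$.
\end{lemma}
\begin{proof}
Fix $T$ everywhere except at one cell in the support of $x$. At most one value at that cell makes $T_*x$ zero. This gives the bound $p$.

For the second bound, choose a set of symbols of mass $\theta\in[1/3,2/3]$. If $T_*x=0$, then the sum of $x(a)$ over the cells with $T(a)$ in this set is zero. A $\theta$-biased bit can be sampled as a fair bit with probability $2/3$, and as a $(3\theta-1)$-biased bit otherwise. Let $B\sim\mathrm{Bin}(s,2/3)$ count the cells of the support that use a fair bit. Condition on this set of cells and on all the other bits. Erd\H{o}s's bound gives
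\[
\Pr[T_*x=0]\leq\E\big[(B+1)^{-1/2}\big]\leq\Big(\E\frac1{B+1}\Big)^{1/2}\leq\Big(\frac{3}{2(s+1)}\Big)^{1/2}\leq\frac2{\sqrt s}.
\]

For the last bound, fix $T$ except at three cells of the support. Let $D$ be the set of symbols at which the fixed cells have a nonzero sum. For $T_*x$ to vanish, each symbol of $D$ must be taken by one of the three cells. Also, no symbol outside $D$ can be taken by exactly one of them. There are three cases.
\begin{itemize}
\item All three values lie in $D$. Then $|D|\leq3$, and the probability is at most $27p^3$.
\item Two values coincide outside $D$, and the third is the only element of $D$. The probability is at most $3p^2$.
\item All three values coincide outside $D$. The probability is at most $p^2$.
\end{itemize}
The total is at most $13p^2$.
\end{proof}

\begin{lemma}\label{lem:pairing}
Let $n$ be sufficiently large and let $\alpha=n^{-1/4}$. Let $y\in\R^{2n}$ have $s\geq1$ nonzero entries. For a uniform 2-to-1 map $\pi$, let $s'=|\supp(\pi_*y)|$.
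\begin{enumerate}
\item If $s\leq n^{1/5}$, then $\E\big[\alpha^{s'}\,\one[\pi\text{ is not injective on }\supp(y)]\big]\leq n^{-1/10}\alpha^s$.
\item If $s>n^{1/5}$, then $\E[\alpha^{s'}]\leq e^{-n^{1/5}/20}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $J$ be the number of pairs of $\pi$ contained in $\supp(y)$. Then $s'\geq s-2J$. There are at most $(s^2/2)^j$ ways to choose $j$ disjoint pairs in the support. Each choice occurs in $\pi$ with probability $\prod_{i<j}(2n-1-2i)^{-1}\leq n^{-j}$. So the expectation is at most
\[
\sum_{j\geq1}\alpha^{s-2j}\Big(\frac{s^2}{2n}\Big)^j
=\alpha^s\sum_{j\geq1}\Big(\frac{s^2}{2\sqrt n}\Big)^j\leq n^{-1/10}\alpha^s .
\]

(2) After negating $y$ if necessary, at least $s/2$ entries are positive. Then at least $n$ entries are nonnegative. Let $t=\lfloor n^{1/5}/4\rfloor$. Repeat the following $t$ times: take a positive coordinate whose partner is not yet known, and reveal the partner. This is possible because each step uses at most two positive coordinates.

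Whatever happened earlier, the partner is nonnegative with probability at least $(n-2t)/(2n)\geq1/3$. Each such pair contributes a nonzero entry to $\pi_*y$. Hence
\[
\E[\alpha^{s'}]\leq(2/3+\alpha/3)^t\leq(3/4)^t\leq e^{-n^{1/5}/20}.\qedhere
\]
\end{proof}

\section{A Strategy for Independent Tables}\label{sec:indep}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $p\leq1/3$. Order $\X_L$ by $|\supp(x_\chi)|$, smallest first, and break ties by the form order. Define $A(L,T)$ as follows.
\begin{enumerate}
\item If no character is live for $T$, then $T$ is constant. Return its value.
\item Otherwise let $\chi$ be the first live character, and set $Z=\supp(x_\chi)$.
\item While some live character splits $Z$, take the first such $\chi$ and replace $Z$ by $Z[\chi]$.
\item Return the value of $T$ on $Z$. This value is unique by Claim~\ref{cl:basic}(3).
\end{enumerate}
By Claim~\ref{cl:equiv}, $A$ is folded.

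Fix $L$, and run this procedure on the identity table $[M]\to[M]$. Its live characters are all those with $x_\chi\neq0$. By Claim~\ref{cl:basic}(3), the run ends with a single cell, which we call $a(L)$. Let $\chi_1,\dots,\chi_t$ be the characters it uses, and put $s=|\supp(x_{\chi_1})|\geq2$. Each pass through step 3 at least halves $Z$, so $t\leq1+\log_2s$. By the choice of order, every $x_{\chi_i}$ has at least $s$ nonzero entries.

Suppose that $\chi_1,\dots,\chi_t$ are all live for $T$. Every character that is live for $T$ is also live for the identity table. So the run on $(L,T)$ makes the same choices, and it returns $T(a(L))$. Therefore
\[
\Pr\big[A(L,T)\neq T(a(L))\big]\leq\sum_{i=1}^t\Pr[T_*x_{\chi_i}=0].
\]
We apply Lemma~\ref{lem:table} in three ranges. Note that $p\,(1+4\log_2(1/p))\leq2.45$ for $p\leq1/3$.
\begin{itemize}
\item If $s=2$, the sum is at most $2p$.
\item If $3\leq s\leq p^{-4}$, it is at most $13p^2(1+4\log_2(1/p))\leq32p$.
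\item If $s>p^{-4}$, it is at most $2(1+\log_2s)/\sqrt s$. This expression is decreasing for $s\geq4$, so the sum is at most $2p^2(1+4\log_2(1/p))\leq5p$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tests}]
Use the assignment above, and fix $L$. With probability at least $1-32kp$, all $k$ answers equal $T_i(a(L))$. These values form a tuple in the support of $\mu$, so the composed verifier accepts.

For the rich verifier, fix $\pi$ as well. The tables $T$ and $\pi\circ T$ are uniform over $2n$ and $n$ symbols. With probability at least $1-16/n-32/n$, both are answered according to the cell $a(L)$, and then the verifier accepts.
\end{proof}

\section{Arbitrary Tables}\label{sec:arb}

\subsection{The strategy}

Let $\alpha=n^{-1/4}$. Draw $\xi_1,\xi_2,\dots$ independently and uniformly from $[0,1]$. They are shared by all queries. On a query $(L,T)$, start with $Z=[M]$ and perform the following in rounds $i=1,2,\dots$
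\begin{enumerate}
\item If no live character splits $Z$, return the value of $T$ on $Z$.
\item Otherwise let $\chi\in\X_L$ be the first live character, in the form order, that splits $Z$. Put $y=T_*x_\chi$.
\item If $\xi_i\leq\alpha^{|\supp(y)|}$, \emph{stop} and return a uniformly random element of $\supp(y)$.
\item Otherwise replace $Z$ by $Z[\chi]$.
\end{enumerate}
To obtain a folded assignment, run this procedure on one representative of each equivalence class, making the choices in step 3 independently. Transfer the answer to the rest of the class by $\tau$. The answer lies in the image of the table, so the transfer is well defined by Claim~\ref{cl:equiv}. By the same claim, given the $\xi_i$, the answer to every query has the distribution described above.

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:arbitrary}]
Fix $(L,T)$. We bound the acceptance probability over $\pi$ and the randomness of the strategy. Averaging over $(L,T)$ and fixing that randomness then proves the theorem. We call the runs on $(L,T)$ and $(L,\pi\circ T)$ the left run and the right run.

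If the left run never stopped, it would use characters $\chi_1,\dots,\chi_r$ that depend only on $(L,T)$. Each round at least halves $Z$, so $r\leq R:=\log_2M$. Put
\[
y_i=T_*x_{\chi_i},\qquad s_i=|\supp(y_i)|,\qquad s_i'=|\supp(\pi_*y_i)|\leq s_i .
\]
The left run reaches round $i$ with probability $\rho_i=\prod_{j<i}(1-\alpha^{s_j})$. This event is independent of $\pi$ and $\xi_i$. The numbers $\rho_i\alpha^{s_i}$ are the probabilities of stopping in the different rounds, so their sum is at most $1$.

Call round $i\leq r$ \emph{bad} if all of the following hold:
\begin{itemize}
\item the left run reaches round $i$;
\item $\xi_i\leq\alpha^{s_i'}$;
\item either $s_i>n^{1/5}$, or $\pi$ is not injective on $\supp(y_i)$.
\end{itemize}
By Lemma~\ref{lem:pairing}, the probability that some round is bad is at most
\[
\sum_{i\leq r}\rho_i\Big(n^{-1/10}\alpha^{s_i}+e^{-n^{1/5}/20}\Big)\leq n^{-1/10}+Re^{-n^{1/5}/20}\leq\frac14 .
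\]
Here we used $R\leq e^{n^{1/6}}$ and that $n$ is large.

Let $b=1+4\log_n(4R)$. The probability that the left run stops in a round with $s_i>b$ is at most $R\alpha^b\leq1/4$. So with probability at least $1/2$ there is no bad round and no such stop. Fix $\pi$ and $\xi_1,\xi_2,\dots$ with this property.

Suppose both runs enter round $i\leq r$ with the same set $Z$. If $s_i'=0$, the round would be bad. Hence $\chi_i$ is live for $\pi\circ T$. The right run has no live characters beyond those of the left run, so it also chooses $\chi_i$. There are two cases.
\begin{itemize}
\item If $\xi_i>\alpha^{s_i'}$, then also $\xi_i>\alpha^{s_i}$. Both runs continue with $Z[\chi_i]$.
\item If $\xi_i\leq\alpha^{s_i'}$, then $\pi$ is injective on $\supp(y_i)$, since the round is not bad. So $s_i'=s_i$ and both runs stop. They return independent uniform elements of $\supp(y_i)$ and of $\pi(\supp(y_i))$. The verifier accepts with probability $1/s_i\geq1/b$.
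\end{itemize}
If the runs get through all $r$ rounds, neither has a live character that splits the final set $Z$. They return the values of $T$ and of $\pi\circ T$ on $Z$, and the verifier accepts.

The acceptance probability is therefore at least $1/(2b)$.
\end{proof}

\subsection{Local reductions}

Write variables as $w_i\in\{\pm1\}$. A 3LIN equation then has the form $e(w)=1$, where $e=\pm w_iw_jw_k$. Random systems with a large constant number of equations per variable have the following standard properties.

\begin{fact}[\cite{Gri01,Sch08}]\label{fact:lin}
For every $\eps>0$ and $K$ there is a 3LIN system such that no assignment satisfies more than a $1/2+\eps$ fraction of the equations, and every product of $t\leq8K$ distinct equations has degree at least $t/2$.
\end{fact}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
A random labeling has expected value $1/n$, so $n\geq1/\delta$ is large. We may assume $K\leq e^{n^{1/6}}$. Take the system from Fact~\ref{fact:lin} and replace each equation by its four clauses. The resulting formula has value at most $7/8+\eps$. We describe the game produced from it by queries to the identity gadget on $V=\F_2^K$, for which $M=2^K$.

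\paragraph{Forms.}
For signed monomials $g,g'$ of degree at most $K$, write $g\sim g'$ if $gg'$ is a product of at most $4K$ equations. By Fact~\ref{fact:lin}, a product of at most $8K$ equations that has degree at most $2K$ is already a product of at most $4K$ equations. It is also never equal to $-1$.

It follows that $\sim$ is an equivalence relation and that $g\not\sim-g$. It also follows that $\sim$ respects products, whenever the products on both sides have degree at most $K$. Let $\Forms$ consist of the classes other than those of $\pm1$, together with enough fresh pairs of symbols.

\paragraph{Queries.}
Let $u$ be a vertex, and let $U$ be the set of at most $K$ variables read by $f_u$. The signed monomials in $U$ that are equivalent to $1$ form a group not containing $-1$. Let $\Omega_U\subseteq\{\pm1\}^U$ be the nonempty affine space on which they all equal $1$. The signed characters of $\Omega_U$ correspond bijectively to the classes of signed monomials in $U$.

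Identify $V$ with $\Omega_U\times\F_2^{K-\dim\Omega_U}$, and let $T_u$ be $f_u$ applied to the first factor. Let $L_u$ send each non-constant character of $\Omega_U$ to its class, and send the remaining characters to fresh forms. The Fourier coefficient of $\one[T_u=c]$ at a class is the signed sum, over that class, of the coefficients of the multilinear polynomial $\one[f_u=c]$.

\paragraph{Edges.}
Let $(u,v,\pi)$ be an edge. Its clauses come from at most $K$ equations, which define a nonempty affine space. For each $c$, the polynomial $\one[\pi(f_u)=c]-\one[f_v=c]$ vanishes on this space. Hence its coefficients have signed sum zero on each coset of the group generated by these equations. The monomials of degree at most $K$ in one coset lie in one class. So $(L_u,\pi\circ T_u)$ and $(L_v,T_v)$ have the same constant terms and the same coefficient at every form.

In particular, the two queries have the same live forms. Since $\sim$ respects products, matching live characters by their forms extends to an isomorphism, fixing $-1$, between the groups that they generate together with $-1$. Extend it to an automorphism of the group $\X\cup\{\pm1\}$. Such an automorphism is induced by an affine bijection $\gamma$ of $V$. Equality of the Fourier coefficients gives $T_v\circ\gamma=\pi\circ T_u$. Thus the two queries are equivalent via the identity, with $\sigma=\gamma$.

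\paragraph{Finishing the proof.}
Given a folded assignment $A$, label each vertex $u$ by $A(L_u,T_u)$. An edge $(u,v,\pi)$ is then satisfied exactly when $\pi(A(L_u,T_u))=A(L_u,\pi\circ T_u)$. By folding, this depends only on the pairing induced by $\pi$, and not on the names of the pairs. The pairing is uniform at every left vertex because the game is rich.

So the value of this labeling is the acceptance probability of the rich verifier, for some distribution on queries. Theorem~\ref{thm:arbitrary} gives
\[
\delta\geq\frac1{2+8\log_n(4K)},
\]
which rearranges to $K\geq\frac14n^{1/(8\delta)-1/4}$.
\end{proof}

\end{document}
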